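\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cly}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HHH}{\mathcal H}
\newcommand{\III}{\mathcal I}
\newcommand{\MMM}{\mathcal M}
\newcommand{\WWW}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\title{Second shuffle relations for correlators on $\GG_m$ and on elliptic curves}
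\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkin found second shuffle relations among Goncharov's Hodge and motivic correlators on the projective line. They reflect the group law of $\GG_m$.

We prove a single formula that holds both on $\GG_m$ and on every elliptic curve, in every depth, at arbitrary points, and with all terms of lower depth. It includes the case left out of Malkin's theorem. It is valid for the Hodge correlator integrals, in the Lie coalgebra of rational mixed Hodge structures, and in the Lie coalgebra of Nori motives.

We also prove a converse. For generic arguments, the correlators that enter the formula satisfy no linear relations beyond the second shuffles, cyclic symmetry and an elementary shift relation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

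\subsection{Summary}

Goncharov \cite{G} attached to a punctured curve a family of integrals, the Hodge correlators, and lifted them to Tannakian Lie coalgebras. On any curve they are cyclically symmetric and obey the first shuffle relations.

For $\PP^1$, Malkin \cite[Theorems 1, 7, 9]{M1} proved \emph{second shuffle relations}, in which one shuffles the ratios of consecutive nonzero arguments. His theorem covers real mixed Hodge structures and mixed Tate motives over number fields. It excludes the case where all arguments coincide. In \cite{M2} he obtained an elliptic relation in depth $2$, in the real Hodge realization.

We extend the theorem of \cite{M1} as follows.
\begin{enumerate}[(1)]
\item It holds on every elliptic curve, in every depth. With suitable generators, the lower-depth terms are given by the same formula as on $\GG_m$.
\item It holds in Nori motives, for points with arbitrary complex coordinates, and no case has to be excluded.
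\item For generic arguments it is complete, in the sense of Theorem~\ref{thm:complete}.
\end{enumerate}
We do not settle the expectation of \cite{M1} that the double shuffle relations give almost all relations at roots of unity.

The proof in \cite{M1} computes the coproduct of the relation and then uses rigidity and specialization. Ours uses instead the convolution of local systems along the group law. The idea that convolution on $\GG_m$ explains the double shuffle relations for multiple zeta values is due to Deligne and Terasoma \cite{DT}. It was developed by Enriquez and Furusho \cite{EF} and by Markarian \cite{Ma}. On $\GG_m$, the coproduct of \S\ref{sec:harmonic} is Racinet's harmonic coproduct \cite{R}, and our diagonal value (\ref{eqn:diag}) plays the role of his correction term. The two-variable series (\ref{eqn:R}) that we use on an elliptic curve is modelled on Pincus's determining function of a pair of operators \cite{P}.

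Earlier relations of this kind include Goncharov's double shuffle relations for cyclic multiple logarithms \cite{G}, and the elliptic double shuffle equations of Schneps \cite{S}, which concern a curve with one puncture. A different approach to genus zero identities over general fields is given in \cite{CMRR}.

\subsection{Correlators and shuffle relations}

\subsubsection{Definition}

Let $F\subset\CC$ be an algebraically closed field. Let $\GG$ be $\GG_m$ or an elliptic curve over $F$. We write $G=\GG(F)$ multiplicatively, and put $b=\dim H_1(\GG(\CC),\QQ)\in\{1,2\}$. Let $\MMM$ be the category of Nori motives over $F$ or the category of rational mixed Hodge structures. Let $\Lie^\vee$ be its fundamental Lie coalgebra (\S\ref{sec:background}).

Fix a finite nonempty set $S\subset G$. The arguments of correlators are the following \emph{letters}.
\begin{itemize}
\item For each $z\in S$ there is a letter $X_z$ of degree $2$. We put $X_S=\sum_{z\in S}X_z$.
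\item If $b=1$, there is a letter $A$ of degree $2$, which stands for the point $0$. The base point is a tangent vector at $\infty$.
\item If $b=2$, there are letters $A,B$ of degree $1$, a basis of $H_1(\GG(\CC),\ZZ)$ ordered as in (\ref{eqn:LS}). As arguments they stand for the dual $1$-forms. The base point is a tangent vector at some $o\notin S$.
\end{itemize}
Goncharov's correlator $\Cor(\ell_0,\dots,\ell_m)\in\Lie^\vee$ has \emph{weight} $\sum\deg\ell_i-2$. This is the Hodge weight, twice the weight used in \cite{M1}. Inside a correlator we write $z$ for $X_z$. Denote the cyclic word of $W$ by $|W|$, and collect the correlators of a given weight $d$ into
\begin{equation}\label{eqn:H}
H=\sum\frac1{m+1}\,\Cor(\ell_0,\dots,\ell_m)\,|\ell_0\cdots\ell_m|.
\end{equation}

For $\bn\in\ZZ_{\geq0}^b$ put $N^\bn=A^i$ if $\bn=(i)$, and $N^\bn=A^iB^j$ if $\bn=(i,j)$. Let $\one\in\ZZ^b$ have all entries $1$. A \emph{reduced form} is an expression
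\begin{equation}\label{eqn:reduced}
H'=\sum_{k\geq1}\frac1{k+1}\sum h(\bn_0,z_0,\dots,\bn_k,z_k)\,|N^{\bn_0}X_{z_0}\cdots N^{\bn_k}X_{z_k}|,
\end{equation}
with $h$ cyclically symmetric in the pairs $(\bn_i,z_i)$. The number $k$ is the \emph{depth} of a term. A term is \emph{diagonal} if all $z_i$ are equal and all $\bn_i$ are zero. If $b=2$, we call $H'$ a reduced form of $H$ when $H'=H$ modulo the relation
\begin{equation}\label{eqn:order}
BA=AB+X_S.
\end{equation}
If $b=1$, we require $H'=H$. For the nondiagonal terms we define the \emph{ordered correlators}
\[
\Cor^*(w_0|\bn_0,\dots,w_k|\bn_k):=h(\bn_0,z_0,\dots,\bn_k,z_k),\qquad w_i=z_i/z_{i-1},\quad z_{-1}=z_k.
\]
On $\GG_m$ this is the inhomogeneous notation of \cite{M1}.

\subsubsection{Properties}

On an elliptic curve, the ordered correlators are canonical generators of the space of correlators.

\begin{prop}\label{prop:def}
Let the weight be $d>2/b$.
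\begin{enumerate}[(a)]
\item $H$ has a reduced form. Its nondiagonal coefficients depend only on the $w_i$ and $\bn_i$. In particular, they do not depend on the reduced form, on $S$, or on the base point.
\item $\Cor^*(w_0|\bn_0,\dots,w_k|\bn_k)$ equals the sum of the correlators of all words obtained from $N^{\bn_0}X_{z_0}\cdots N^{\bn_k}X_{z_k}$ by reordering the letters within each $N^{\bn_i}$, plus a rational combination of correlators containing at most $k$ letters $X_z$.
\item If $d\geq3$, the ordered correlators span the same subspace of $\Lie^\vee$ as the correlators for all $S$ and all base points.
\item Let $\be$ be a standard basis vector of $\ZZ^b$, and suppose that $(w_0|\bn_0,\dots,w_k|\bn_k)$ is not diagonal. Then there is a \emph{shift relation} in weight $d$:
\begin{equation}\label{eqn:shift}
\sum_{i=0}^k(\bn_i\cdot\be+1)\,\Cor^*(w_0|\bn_0,\dots,w_i|\bn_i+\be,\dots,w_k|\bn_k)=0.
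\end{equation}
\end{enumerate}
\end{prop}

For example, in weight $2$ on an elliptic curve, $H$ is a combination of $|X_zX_{z'}|$, $|X_z[B,A]|$ and $|[B,A]^2|$. Substituting (\ref{eqn:order}) gives, for $z\neq z'$,
\begin{equation}\label{eqn:green}
\Cor^*(z/z'|\zero,z'/z|\zero)=\Cor(z,z')+\Cor(z,B,A)+\Cor(z',B,A)+\tfrac12\Cor(B,A,B,A).
\end{equation}

It remains to assign values to the diagonal terms. For $n\geq2$ we set
\begin{equation}\label{eqn:diag}
\Cor^*(\underbrace{1|\zero,\dots,1|\zero}_{n+1}):=\Cor^*(\underbrace{1|\zero,\dots,1|\zero}_{n-1},1|\one)+\frac1n\,\Cor^*\big(1|\zero,\,1|(n-1)\one\big).
\end{equation}
On $\GG_m$ the first summand is $\Cor(0,1,\dots,1)$, which vanishes by the first shuffle relations. So there (\ref{eqn:diag}) equals $\frac1n\Cor(1,1,0,\dots,0)$.

\subsubsection{Second shuffle relation}

Let $\overline\Sigma_{r,s}$ be the set of quasishuffles: surjections $\sigma:\{1,\dots,r+s\}\to\{1,\dots,M_\sigma\}$ that increase strictly on $\{1,\dots,r\}$ and on $\{r+1,\dots,r+s\}$. The bijections among them form the set $\Sigma_{r,s}$ of shuffles. For a set of indices $I$ put
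\[
w_I=\prod_{i\in I}w_i,\qquad \bn_I=\sum_{i\in I}(\bn_i+\one)-\one.
\]

\begin{thm}\label{thm:main}
Let $\GG$ be $\GG_m$ or an elliptic curve, and let $r,s\geq1$. For all $w_0,\dots,w_{r+s}\in G$ with product $1$ and all $\bn_0,\dots,\bn_{r+s}\in\ZZ^b_{\geq0}$, we have in $\Lie^\vee$
\begin{align}
&\sum_{\sigma\in\overline\Sigma_{r,s}}(-1)^{r+s-M_\sigma}\Cor^*(w_{\sigma^{-1}(1)}|\bn_{\sigma^{-1}(1)},\dots,w_{\sigma^{-1}(M_\sigma)}|\bn_{\sigma^{-1}(M_\sigma)},w_0|\bn_0)\nonumber\\
&\qquad=\Cor^*(w_1|\bn_1,\dots,w_r|\bn_r,\,w_{\{r+1,\dots,r+s,0\}}|\bn_{\{r+1,\dots,r+s,0\}})\label{eqn:main}\\
&\qquad\quad+\Cor^*(w_{r+1}|\bn_{r+1},\dots,w_{r+s}|\bn_{r+s},\,w_{\{1,\dots,r,0\}}|\bn_{\{1,\dots,r,0\}}).\nonumber
\end{align}
The same relation holds for the Hodge correlator integrals.
\end{thm}

On $\GG_m$, a collision of two segments creates one extra $0$. On an elliptic curve it creates one extra $A$ and one extra $B$. The case excluded in \cite{M1} is that of all $w_i=1$ and all $\bn_i=\zero$. In that case the one value (\ref{eqn:diag}) works for every pair $(r,s)$ with $r+s=n$.

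\subsubsection{Completeness}

Fix $w_0,\dots,w_n$ with product $1$. A \emph{partition correlator} is an element
\[
\Cor^*(w_{I_0}|\bm_0,\dots,w_{I_k}|\bm_k),\qquad I_0\sqcup\dots\sqcup I_k=\{0,\dots,n\},
\]
where $k\geq1$, the $I_j$ are nonempty, and the $\bm_j$ are arbitrary. Every term of (\ref{eqn:main}) has this form.

\begin{thm}\label{thm:complete}
Let $F=\CC$, and let $(w_1,\dots,w_n)$ lie outside a certain subset of $G^n$ of measure zero. Then every $\QQ$-linear relation in $\Lie^\vee$ among the partition correlators of weight $d\geq3$ is a linear combination of cyclic symmetries, shift relations (\ref{eqn:shift}) and second shuffle relations (\ref{eqn:main}), applied to the tuples $(w_{I_0},\dots,w_{I_k})$.
\end{thm}

\subsubsection{Application}

Malkin observed that the additive shuffles of Hodge correlator integrals $\Cor_\HHH$ on $\PP^1$ are constant \cite[\S5.2]{M1}. The diagonal case of Theorem~\ref{thm:main} evaluates the constant.

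\begin{cly}\label{cly:additive}
Let $n=r+s$ with $r,s\geq1$, and let $(a_1,\dots,a_n)\in\CC^n\setminus\{0\}$. Then
\[
\sum_{\sigma\in\Sigma_{r,s}}\Cor_\HHH\big(0,\,a_{\sigma^{-1}(1)},\,a_{\sigma^{-1}(1)}+a_{\sigma^{-1}(2)},\dots,a_1+\dots+a_n\big)
=\frac1n\binom nr\Cor_\HHH(1,1,\underbrace{0,\dots,0}_{n-1}).
\]
\end{cly}

\section{Background: Hodge and motivic correlators}\label{sec:background}

\subsection{The fundamental Lie algebra}

Objects of $\MMM$ have a weight filtration, for which morphisms are strict; for Nori motives see \cite[Ch.~10]{HMS}. So $M\mapsto\gr^WM$, regarded as a rational vector space, is a fiber functor. Its tensor derivations that lower the weight by $d>0$ form the weight $d$ part of a graded Lie algebra $\Lie$. The coalgebra $\Lie^\vee$ consists of the matrix coefficients of $\Lie$.

An element of $\Lie^\vee$ is zero exactly when it vanishes on every $\xi\in\Lie$. We therefore usually fix $\xi$ of weight $d$ and identify correlators with their values on $\xi$.

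We use the following known facts. For a smooth connected variety $Y$ over $F$, the unipotent completions of the torsors of paths between $F$-points are pro-objects of $\MMM$. This is compatible with composition of paths and with morphisms of varieties. On a curve one may also use tangential base points, and the local monodromy at a puncture is then a morphism from $\QQ(1)$. For Hodge structures see \cite{H} and \cite[\S15]{D}. For motives see \cite[\S3]{DG} and \cite{J}; tangential fibers are supplied by the nearby cycles of \cite{IM}, see also \cite{TD}.

Thus $L_Y=\gr^W\pi_1^\nil(Y,y)$ is a Lie algebra, which we grade by minus the weight. It does not depend on $y$. The element $\xi$ acts on it by a derivation of degree $d$, functorially in $(Y,y)$. A change of base point changes this derivation by $\ad g$, with $g\in L_Y$ of degree $d$.

For $Y=\GG\setminus S$ we write $L_S$. It has generators $A$, $B$ and $X_z$ ($z\in S$), and one relation:
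\begin{equation}\label{eqn:LS}
B=A+X_S\quad(b=1),\qquad\qquad [A,B]+X_S=0\quad(b=2).
\end{equation}
Here $X_z$ is the class of a small positive loop around $z$. On $\GG_m$, $A$ and $B$ are the classes of a small and a large positive circle centered at $0$. On an elliptic curve they are represented by cosets of two circle subgroups. In both cases $L_S$ is free of rank at least $2$.

\subsection{Correlators and special derivations}

For a cyclic word $H$ and a letter $\ell$, the derivative $\partial_\ell H$ is the sum, over the occurrences of $\ell$, of the words obtained by cutting $H$ there and deleting $\ell$. We write $\partial_z$ for $\partial_{X_z}$. One has $\sum_\ell[\partial_\ell H,\ell]=0$. Define a derivation $D_H$ of the free algebra on the letters by
\[
D_HX_z=[\partial_zH,X_z],\qquad
\begin{cases}D_HA=[\partial_AH,A]&(b=1),\\ D_HA=\partial_BH,\quad D_HB=-\partial_AH&(b=2).\end{cases}
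\]
It kills $A+X_S$ if $b=1$, and $[A,B]+X_S$ if $b=2$. A \emph{cyclic Lie word} is a linear combination of elements $|PQ|$ with $P,Q$ Lie polynomials. Its derivatives are Lie polynomials.

We recall Goncharov's construction \cite[\S1.6, \S8]{G}, fixing the signs as above. At the tangential base point, $\xi$ acts on the free Lie algebra on the letters by $D_{H_\xi}$, for a cyclic Lie word $H_\xi$ of degree $d+2$. This word is unique up to squares of letters of degree $2$, which we omit. The correlators are its coefficients, as in (\ref{eqn:H}). Deleting a point $z$ from $S$ sets $X_z=0$ in $H_\xi$. In weight at least $3$,
\begin{equation}\label{eqn:bracket}
H_{[\xi,\xi']}=D_{H_\xi}(H_{\xi'}).
\end{equation}

Finally, there is a linear period map that sends the correlators in the Hodge realization to the suitably normalized integrals $\Cor_\HHH$ \cite[Theorem 1.12]{G}. So relations in $\Lie^\vee$ imply the same relations among the integrals.

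\section{Construction of the ordered correlators}

\subsection{Reduced forms}

Let $U=U_S$ be the enveloping algebra of $L_S$, and let $|U|=U/[U,U]$ be its space of cyclic words. The monomials
\begin{equation}\label{eqn:basis}
N^{\bn_1}X_{z_1}N^{\bn_2}\cdots X_{z_k}N^{\bn_0}\qquad(k\geq0)
\end{equation}
form a basis of $U$. For $b=1$ this is clear. For $b=2$ it follows from the diamond lemma, since the rule (\ref{eqn:order}) terminates and has no overlaps. The truncations of $U$ by degree are finite-dimensional, so finite-dimensional modules separate the elements of $U$.

Let $\bt=(t_A,t_B)$ if $b=2$. If $b=1$, let $\bt=(t_A)$ and put $t_B=t_A$. Define a character
\[
\chi:U\to\QQ[\bt],\qquad A\mapsto t_A,\quad B\mapsto t_B,\quad X_z\mapsto0.
\]
Its kernel $\III$ is the ideal generated by the $X_z$. It contains all commutators, and hence all Lie elements of degree $>2/b$. The rule (\ref{eqn:order}) never lowers the number of letters $X_z$. So for $k\geq1$, every element of $|\III^{k+1}|$ has a reduced form with all terms of depth at least $k$.

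\begin{lma}\label{lma:reduced}
Let $H$ be a cyclic Lie word of degree $d+2$, where $d>2/b$, or let $H=0$. Then $H$ has a reduced form. For any reduced form $H'$ of $H$, we have $D_H=D_{H'}+\ad g$ on $U$, with $g\in\III$.
\end{lma}

\begin{proof}
We show that $H\in|\III^2|$. We may assume $H=|\ell P|\neq0$, with $\ell$ a letter and $P$ a Lie monomial. If $P$ has length at least $3$, write $P=\pm[P_1,P_2]$ with $P_2$ a commutator. Then $H=\pm|[\ell,P_1]P_2|$. If $P$ has length $2$, then $H$ is alternating in its three letters, so we may take $\ell$ to be some $X_z$. If $P$ is a letter, the bound on $d$ forces both letters to be of the form $X_z$.

For $b=1$ take $g=0$. For $b=2$ we have $H-H'=|([A,B]+X_S)g|$ for some $g$ in the free algebra. In $U$, the derivatives $\partial_z$, $\partial_A$, $\partial_B$ of this word are $g$, $[B,g]$, $[g,A]$. So it acts as $\ad g$. Moreover $g=\partial_zH-\partial_zH'\in\III$.
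\end{proof}

\subsection{Twisted cohomology}\label{sec:twisted}

Suppose that $B$ acts invertibly on an $L_S$-module $M$. By (\ref{eqn:LS}), a $1$-cocycle $c:L_S\to M$ is determined by its values on $B$ and the $X_z$, and these values are arbitrary. Each cohomology class has a unique representative with $c(B)=0$. Its values $c_z=c(X_z)$ identify $H^1(L_S,M)$ with $M^S$. We call them the \emph{$B$-coordinates}. If $A$ acts invertibly, the same statements hold for $A$ and give the \emph{$A$-coordinates}.

Let $V$ be a finite-dimensional $L_S$-module. Let $V(\bt)$ be $V\otimes\QQ(\bt)$, with $g\in L_S$ acting by $g-\chi(g)$. Both $A$ and $B$ are invertible on $V(\bt)$. The space $H^1(L_S,V(\bt))$ is an algebraic version of the Mellin transform of $V$.

In the formulas below, $U$ acts through its untwisted action on $V$. A cocycle with values in $V(\bt)$ extends to $U$ by the rule
\[
c(uu')=u\,c(u')+c(u)\chi(u').
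\]
Put $E=1$ if $b=1$, and $E=(t_B-B)^{-1}$ if $b=2$. If $c(B)=0$, then (\ref{eqn:LS}) gives
\begin{equation}\label{eqn:cA}
c(A)=-E\sum_zc_z.
\end{equation}
To pass to $A$-coordinates, subtract the coboundary of $(A-t_A)^{-1}c(A)$. So the transition from $B$-coordinates to $A$-coordinates is the $S\times S$ matrix
\begin{equation}\label{eqn:R}
R=1-T,\qquad T_{z,z'}=X_z(t_A-A)^{-1}E=\sum_\bn X_zN^\bn\,\bt^{-\bn-\one}.
\end{equation}

We always expand in inverse powers of the variables. We write $f_+$ for the part of a series $f$ in which all exponents are nonnegative. Note that
\begin{equation}\label{eqn:plus}
(f_+f')_+=(ff')_+\quad\text{and}\quad(f'f_+)_+=(f'f)_+\qquad\text{if $f'$ has no positive exponents.}
\end{equation}

The space $V^S$ is graded by $S\subset G$. We call a map between $G$-graded spaces \emph{inert} if it preserves the grading and does not depend on $\bt$. The sign $\equiv$ between maps denotes equality modulo inert maps.

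For a derivation $D$ of $U$ with $\chi D=0$, define an operator $\alpha_D$ in $B$-coordinates by
\begin{equation}\label{eqn:alpha}
(\alpha_Dc)_z=c(DX_z)+X_z(t_B-B)^{-1}c(DB).
\end{equation}
Suppose that $D$ preserves $L_S$. Put $\sigma=1+\eps D$ with $\eps^2=0$, and let $V^\sigma$ be the pullback of $V[\eps]$ by $\sigma$. Then $c\mapsto c\circ\sigma$ induces a map $H^1(L_S,V(\bt))[\eps]\to H^1(L_S,V^\sigma(\bt))$. In $B$-coordinates this map is $1+\eps\alpha_D$. The second term of (\ref{eqn:alpha}) is the coboundary that restores the condition $c(B)=0$.

To a reduced form (\ref{eqn:reduced}) attach the matrix
\begin{equation}\label{eqn:Lambda}
\Lambda_{z,z'}=\sum_{z_0=z,\ z_k=z'}h(\bn_0,z_0,\dots,\bn_k,z_k)\,X_{z_0}N^{\bn_1}X_{z_1}\cdots X_{z_{k-1}}N^{\bn_k}\,\bt^{\bn_0}.
\end{equation}

\begin{lma}\label{lma:alpha}
If $D=D_{H'}+\ad g$, with $H'$ reduced and $g\in\III$, then $(\alpha_D)_+\equiv-(\Lambda R)_+$.
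\end{lma}

\begin{proof}
Let $c(B)=0$ and $c_z\in V$. We have $c([g,X_z])=gc_z-X_zc(g)$ and $c([g,B])=(t_B-B)c(g)$. So $\alpha_{\ad g}$ is multiplication by $g$, which is inert.

Now let $D=D_{H'}$ and $Q_z=\partial_zH'\in\III$. Then $c(DX_z)=Q_zc_z-X_zc(Q_z)$. The first term is inert. For the second,
\[
X_zc(Q_z)=\sum_{z_0=z}h(\bn_0,z_0,\dots,\bn_k,z_k)\,X_{z_0}N^{\bn_1}\cdots X_{z_{k-1}}N^{\bn_k}\big(\bt^{\bn_0}c_{z_k}+X_{z_k}c(N^{\bn_0})\big).
\]
Write $N^{\bn_0}=A^iB^j$, with $j=0$ if $b=1$. By (\ref{eqn:cA}),
\[
c(A^iB^j)=-\frac{t_A^i-A^i}{t_A-A}\,t_B^jE\sum_{z'}c_{z'}.
\]
So the polynomial part of $X_{z_k}c(N^{\bn_0})$ is the $z_k$-component of $-(\bt^{\bn_0}T)_+c$. Hence the polynomial part of $X_zc(Q_z)$ is the $z$-component of $(\Lambda R)_+c$.

It remains to treat the second term of (\ref{eqn:alpha}). If $b=1$, then $DB=0$. If $b=2$, then $DB=-\partial_AH'$ is a combination of words $uX_{z'}A^i$, and
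\[
c(uX_{z'}A^i)=u\big(t_A^ic_{z'}+X_{z'}c(A^i)\big)
\]
contains no positive power of $t_B$. After multiplication by $(t_B-B)^{-1}$ it has no polynomial part.
\end{proof}

\begin{lma}\label{lma:unique}
If $H'$ is reduced and $D_{H'}=\ad g$ on $U$ with $g\in\III$, then all nondiagonal coefficients of $H'$ vanish. This applies in particular when $H'=0$ in $|U|$.
\end{lma}

\begin{proof}
Apply Lemma~\ref{lma:alpha} with $D=0$. For every $V$, the matrix $(\Lambda R)_+$ is inert. By (\ref{eqn:plus}), so is $\Lambda=((\Lambda R)_+R^{-1})_+$. The monomials (\ref{eqn:basis}) are independent, so a coefficient of $H'$ vanishes unless $z_k=z_0$ and $\bn_0=\zero$. By cyclic symmetry, it vanishes unless it is diagonal. The last assertion follows from Lemma~\ref{lma:reduced} with $H=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:def}}

(a) Existence is Lemma~\ref{lma:reduced}. By Lemmas~\ref{lma:reduced} and~\ref{lma:unique}, the nondiagonal coefficients depend only on the action of $\xi$ on $L_S$ modulo inner derivations. So they are independent of the reduced form and of the base point. Setting some $X_z=0$ preserves reduced forms, so they are independent of $S$. Translation by $a\in G$ induces an isomorphism $L_S\to L_{aS}$ that fixes $A,B$, sends $X_z$ to $X_{az}$, and respects the action of $\xi$ modulo inner derivations. So the coefficients depend on the $z_i$ only through their ratios.

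(b) Each nondiagonal coefficient of depth $k$ is a rational linear functional on cyclic Lie words. These words are graded by the number of letters $X_z$. The functional vanishes on the components with more than $k+1$ such letters. On the component with exactly $k+1$, it is computed by letting $A$ and $B$ commute.

(c) This is clear for $b=1$. Let $b=2$, and suppose that $\xi$ kills the ordered correlators with points in $S\cup\{o\}$. Diagonal terms define the zero derivation. So by Lemma~\ref{lma:reduced}, $\xi$ acts on $L_{S\cup\{o\}}$ by $\ad g$ with $g$ in the enveloping algebra, whatever the base point. By the Poincar\'e--Birkhoff--Witt theorem, the Lie algebra is a direct summand of its enveloping algebra under the adjoint action. We may therefore take $g\in L_{S\cup\{o\}}$. At the tangential base point at $o$, the element $g$ commutes with $X_o$ in a free Lie algebra, so it is proportional to $X_o$. Since $d\geq3$, we get $g=0$ and $H_\xi=0$. The opposite inclusion of spans is (b).

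(d) Let $\ell\in\{A,B\}$ be the letter corresponding to $\be$. The derivation sending $\ell$ to $1$ and the other letters to $0$ is defined on $U$. It sends $H$ to $|\partial_\ell H|$. This is zero, because a Lie polynomial of degree $>2$ is a sum of commutators. It sends $H'$ to a reduced form whose coefficients are the left sides of (\ref{eqn:shift}). Apply Lemma~\ref{lma:unique}. \qed

\section{Convolution theorem}

\subsection{The convolution surface}

Let $S_1,S_2\subset G$ be finite and nonempty, and put $S_3=S_1S_2$ and $L_i=L_{S_i}$. Consider
\[
Y=\{(y_1,y_2)\in\GG^2:\ y_1\notin S_1,\ y_2\notin S_2,\ y_1y_2\notin S_3\}.
\]
The maps $y_1$, $y_2$, $y_1y_2$ induce homomorphisms $f_i:L_Y\to L_i$ for $i=1,2,3$. The character $\chi$ factors through $H_1(\GG)$, so
\begin{equation}\label{eqn:chi}
\chi f_1+\chi f_2=\chi f_3.
\end{equation}
The map $y_1y_2$ is a locally trivial fibration. In the coordinate $y_1$, its fiber over $y$ is $Y_0=\GG\setminus(S_1\sqcup yS_2^{-1})$. Put $L_0=L_{Y_0}$.

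\begin{lma}\label{lma:exact}
The sequence $0\to L_0\to L_Y\to L_3\to0$ is exact.
\end{lma}

\begin{proof}
The base is aspherical, so the fundamental groups form a short exact sequence. Unipotent completion is right exact. The monodromy fixes the classes of the punctures of $Y_0$ and acts trivially on $H_1(\GG)$, so it is unipotent on $H_1(Y_0)$. Hence conjugation extends to an action of $\pi_1^\nil(Y)$ on $\pi_1^\nil(Y_0)$. The kernel of $\pi_1^\nil(Y_0)\to\pi_1^\nil(Y)$ is therefore central. It is zero, since $\pi_1^\nil(Y_0)$ is free of rank at least $2$. Finally, $\gr^W$ is exact.
\end{proof}

For $p\in S_1$, $q\in S_2$ and $z\in S_3$, let $X'_p,X''_q,Z_z\in L_Y$ be the classes of positive loops around the divisors $y_1=p$, $y_2=q$, $y_1y_2=z$. Let $A',B'$ be the classes of circles of type $A,B$ in the variable $y_1$, with $y_2$ fixed. Define $A'',B''$ symmetrically. The projections act as follows, and on $B',B''$ just as on $A',A''$:
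\[
\begin{array}{c|ccccc}
&A'&A''&X'_p&X''_q&Z_z\\\hline
f_1&A&0&X_p&0&0\\
f_2&0&A&0&X_q&0\\
f_3&A&A&0&0&X_z
\end{array}
\]

The standard generators of $L_0$ are the $X'_p$, the $X''_q$, and two elements $A_0,B_0$. For $b=2$ we have $A_0=A'-A''$ and $B_0=B'-B''$. For $b=1$, a comparison of winding numbers gives
\[
A_0=A'-A''-\sum_qX''_q,\qquad B_0=B'-B''+\sum_qX''_q.
\]

\begin{lma}\label{lma:relations}
The following relations hold in $L_Y$.
\begin{enumerate}[(a)]
\item $[A',A'']=[A',X''_q]=[A'',X'_p]=0$, and likewise with $B$ in place of $A$.
\item $[Z_z,A_0]=[Z_z,B_0]=0$.
\item If $pq=z$, then $[Z_z,X'_p]=[X'_p,X''_q]=-[Z_z,X''_q]$. If $z/p\notin S_2$, then $[Z_z,X'_p]=0$. If $z/q\notin S_1$, then $[Z_z,X''_q]=0$.
\end{enumerate}
\end{lma}

\begin{proof}
Each pair of classes in (a) is carried by a torus in $Y$ that is a product of two circles in the coordinates $(y_1,y_2)$. For the pair $A',A''$ on an elliptic curve, take two general cosets of one circle subgroup. Their product is again a general coset, so it misses $S_3$. The pairs in (b) are carried by product tori in the coordinates $(y_1,y_1y_2)$.

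Near the point $(p,z/p)$, the surface $Y$ is the complement of two or three lines through the origin in $\CC^2$. In the local fundamental group, a product of the loops around these lines is central. The same applies at $(z/q,q)$. This gives (c).
\end{proof}

\subsection{Convolution of modules}

Choose a base point of $Y$. Then $\xi$ acts by compatible derivations $D_Y$ on $L_Y$ and $D_i$ on $L_i$. They raise the degree, so $\chi D_i=0$.

Let $V_1,V_2$ be finite-dimensional modules over $L_1,L_2$. Then $L_Y$ acts on $V_1\otimes V_2$ through $(f_1,f_2)$. The \emph{convolution}
\[
V_3=H^1(L_0,V_1\otimes V_2)
\]
is a finite-dimensional $L_3$-module. Write $R_i$ and $\alpha_i$ for the operators of \S\ref{sec:twisted} attached to $V_i$ and $D_i$. In $V_1^{S_1}\otimes V_2^{S_2}$, the component $(p,q)$ has degree $pq\in G$.

\begin{thm}\label{thm:conv}
Suppose that $A_0$ and $B_0$ act invertibly on $V_1\otimes V_2$. There is an injective inert map $\iota:V_1^{S_1}\otimes V_2^{S_2}\to V_3^{S_3}$ such that
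\begin{enumerate}[(a)]
\item $R_3\,\iota=\iota\,(R_1\otimes R_2)$;
\item $\alpha_3\,\iota\equiv\iota\,(\alpha_1\otimes1+1\otimes\alpha_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the map $\iota$.} For $v\in V_1\otimes V_2$, let $e_{p,q}(v)$ be the cocycle on $L_0$ with value $-v$ on $X'_p$, value $v$ on $X''_q$, and value $0$ on all other generators, including $A_0$ and $B_0$. It respects (\ref{eqn:LS}), since its values add up to zero. Put
\[
\iota\big((v_{p,q})\big)_z=\sum_{pq=z}[e_{p,q}(v_{p,q})].
\]
These cocycles vanish on $B_0$, and for fixed $z$ each $p$ occurs at most once. So $\iota$ is injective.

\emph{Step 2: the K\"unneth map.} Let $M=V_1(\bt)\otimes_{\QQ(\bt)}V_2(\bt)$. By (\ref{eqn:chi}), $H^1(L_0,M)=V_3(\bt)$. Since $L_0$ is free, $H^2(L_0,M)=0$. The cup product and the Hochschild--Serre spectral sequence give a natural map
\[
\kappa:H^1(L_1,V_1(\bt))\otimes H^1(L_2,V_2(\bt))\to H^2(L_Y,M)\to H^1(L_3,V_3(\bt)).
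\]
Explicitly, for cocycles $c_1,c_2$ put
\[
\omega(g,g')=c_1(f_1g)\otimes c_2(f_2g')-c_1(f_1g')\otimes c_2(f_2g).
\]
Choose $\beta:L_0\to M$ with $\omega(u,u')=u\beta(u')-u'\beta(u)-\beta([u,u'])$ for $u,u'\in L_0$. For $g\in L_Y$, the formula
\[
\theta_g(u)=\omega(g,u)-g\beta(u)+\beta([g,u])
\]
defines a cocycle on $L_0$. The class $\kappa(c_1\otimes c_2)$ is represented by $f_3g\mapsto[\theta_g]$.

We claim that $\kappa=\iota$ in $B$-coordinates. Let $c_1(B)=c_2(B)=0$. Then $\omega(B',\cdot)=\omega(B'',\cdot)=0$. Since $B_0$ is invertible on $M$, we may change $\beta$ by a cocycle so that it vanishes on $B_0$, the $X'_p$ and the $X''_q$. It then vanishes on $B'-B''$ too. For any two of these elements $u,u'$ we have $\beta([u,u'])=-\omega(u,u')$.

By Lemma~\ref{lma:relations}(a), $\theta_{B'}$ vanishes on $B'-B''$ and on the $X''_q$. Also
\[
\theta_{B'}(X'_p)=\beta([B'-B'',X'_p])=-\omega(B'-B'',X'_p)=0.
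\]
So $\theta_{B'}=0$, and our representative of $\kappa(c_1\otimes c_2)$ vanishes on $B$. Its $B$-coordinates are therefore the classes $[\theta_{Z_z}]$.

Since $f_1Z_z=f_2Z_z=0$, we have $\theta_{Z_z}(u)=\beta([Z_z,u])$. Moreover, $\beta([X'_p,X''_q])=-c_1(X_p)\otimes c_2(X_q)$. Lemma~\ref{lma:relations}(b,c) now gives
\[
\theta_{Z_z}=\sum_{pq=z}e_{p,q}\big(c_1(X_p)\otimes c_2(X_q)\big).
\]
This proves the claim. The same argument, with $A$ in place of $B$, shows that $\kappa=\iota$ in $A$-coordinates. Comparing the two gives (a).

\emph{Step 3: the action of $\xi$.} Work over $\QQ[\eps]$ with $\eps^2=0$. Let $\sigma$ denote the automorphism $1+\eps D_Y$, and also the automorphisms it induces on $L_0,\dots,L_3$. Steps 1 and 2 apply unchanged to $V_1^\sigma$ and $V_2^\sigma$. They give a convolution $\widetilde V_3$ and an inert map $\widetilde\iota$.

Pulling back cocycles on $L_0$ by $\sigma$ gives an isomorphism of $L_3$-modules $\phi:V_3^\sigma\to\widetilde V_3$. It does not depend on $\bt$, and it is the identity modulo $\eps$. The map $\kappa$ commutes with pullback by $\sigma$. In $B$-coordinates this reads
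\[
\widetilde\iota\,\big((1+\eps\alpha_1)\otimes(1+\eps\alpha_2)\big)=\phi\,(1+\eps\alpha_3)\,\iota.
\]
Here $\phi^{-1}\widetilde\iota=\iota+\eps\iota'$ with $\iota'$ inert. Taking the coefficient of $\eps$ gives (b).
\end{proof}

\section{The second shuffle relations}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:harmonic}

\subsubsection{Generating functions}

All terms of (\ref{eqn:main}) have the same weight $d\geq4$. Fix $\xi$ of this weight.

Let $\WWW$ be the algebra of formal series in noncommuting symbols $T_{w,\bn}$, for $w\in G$ and $\bn\in\ZZ_{\geq0}^b$. The coefficient of each word is a Laurent polynomial in $\bt$. The \emph{content} of a word, or of a tensor product of words, is the product of its indices $w$. The \emph{inert part} of a series consists of its terms of content $1$ that are constant in $\bt$. Put
\begin{gather*}
T=\sum T_{w,\bn}\,\bt^{-\bn-\one},\qquad R=1-T,\qquad Z=T_{1,\zero},\\
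\Lambda=\sum_{k\geq1}\Cor^*(w_1|\bn_1,\dots,w_k|\bn_k,w_0|\bn_0)\,T_{w_1,\bn_1}\cdots T_{w_k,\bn_k}\,\bt^{\bn_0},\qquad \Xi=(\Lambda R)_+.
\end{gather*}
The sum in $\Lambda$ runs over the ordered correlators of weight $d$, including (\ref{eqn:diag}). By (\ref{eqn:plus}), $\Lambda=(\Xi R^{-1})_+$.

Define a multiplicative coproduct on $\WWW$ by
\[
\Delta T_{w,\bn}=T_{w,\bn}\otimes1+1\otimes T_{w,\bn}-\sum_{\substack{w'w''=w\\ \bn'+\bn''+\one=\bn}}T_{w',\bn'}\otimes T_{w'',\bn''}.
\]
Equivalently, $\Delta$ preserves content and $\Delta R=R\otimes R$. Put $\overline\Delta f=\Delta f-f\otimes1-1\otimes f$, and call $f$ primitive if $\overline\Delta f=0$. The element $Z$ is primitive.

The theorem is equivalent to the identity
\begin{equation}\label{eqn:gf}
\Delta\Lambda=\big(\Lambda\otimes R^{-1}+R^{-1}\otimes\Lambda\big)_+.
\end{equation}
Indeed, take the coefficient of
\[
T_{w_1,\bn_1}\cdots T_{w_r,\bn_r}\otimes T_{w_{r+1},\bn_{r+1}}\cdots T_{w_{r+s},\bn_{r+s}}\,\bt^{\bn_0}.
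\]
On the left we get the signed sum over quasishuffles. Since $R^{-1}=\sum_jT^j$, on the right we get the two remaining terms of (\ref{eqn:main}).

We will prove (\ref{eqn:gf}) by showing that $\Xi$ is primitive. Let $\Xi_0$ be its inert part. Step 1 treats $\Xi-\Xi_0$ by convolution. Step 2 uses cyclic symmetry to treat $\Xi_0$, up to diagonal terms. Step 3 treats the diagonal.

\subsubsection{Step 1}

\begin{lma}\label{lma:step1}
The series $\Xi-\Xi_0$ is primitive.
\end{lma}

\begin{proof}
For an $L_S$-module $V$, let $T_{w,\bn}$ act on $V^S$ by the matrix with entries $X_zN^\bn$ in the positions $(z,zw)\in S\times S$, and zeros elsewhere. Then $R$ acts as (\ref{eqn:R}). By Proposition~\ref{prop:def}(a), $\Lambda$ acts as (\ref{eqn:Lambda}) up to an inert map, which comes from the diagonal terms.

In the setting of Theorem~\ref{thm:conv}, Lemmas~\ref{lma:reduced} and~\ref{lma:alpha} give $(\alpha_i)_+\equiv-\Xi$ on $V_i^{S_i}$. Splitting part (a) of that theorem by powers of $\bt$ and by degree in $G$ gives $T_{w,\bn}\,\iota=\iota\,\Delta T_{w,\bn}$. Hence $\Xi\,\iota=\iota\,\Delta\Xi$. The polynomial part of (b) now says that $\iota\,\overline\Delta\Xi\equiv0$. Since $\iota$ is inert and injective, $\overline\Delta\Xi$ acts on $V_1^{S_1}\otimes V_2^{S_2}$ by an inert map.

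This conclusion holds without the invertibility assumption. Indeed, add a scalar $\lambda$ to the actions of $A$ and $B$ on $V_2$. This subtracts $\lambda$ from $A_0$ and $B_0$, so the assumption holds for all but finitely many $\lambda\in\QQ$. The entries of $\overline\Delta\Xi$ are polynomial in $\lambda$, so the conclusion holds at $\lambda=0$ as well. Thus the matrix of $\overline\Delta\Xi$, with entries in $(U_{S_1}\otimes U_{S_2})[\bt]$, is inert.

Given a pair of words, choose $S_1$ and $S_2$ to contain $1$ and the partial products of their indices $w$. In row $1$, the word $T_{w_1,\bn_1}\cdots T_{w_r,\bn_r}$ has the single nonzero entry
\[
X_1N^{\bn_1}X_{w_1}N^{\bn_2}\cdots X_{w_1\cdots w_{r-1}}N^{\bn_r},
\]
in column $w_1\cdots w_r$. This basis monomial and its column determine the word. So the coefficient of our pair of words in $\overline\Delta\Xi$ can be read off from row $(1,1)$. It follows that $\overline\Delta\Xi$ equals its own inert part, which is $\overline\Delta\Xi_0$.
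\end{proof}

\subsubsection{Step 2}

\begin{lma}\label{lma:step2}
We have $\overline\Delta\Xi_0\in\QQ[Z]\otimes\QQ[Z]$.
\end{lma}

\begin{proof}
Let $\res f$ be the part of content $1$ in the coefficient of $\bt^{-\one}$ in $f$. It takes primitive series to primitive series. Cyclic symmetry of $\Cor^*$ means that $\res(\Lambda T-T\Lambda)=0$.

All exponents in $T$ are negative, so we may replace $\Lambda=(\Xi R^{-1})_+$ by $\Xi R^{-1}$ in this identity. Using $T=1-R$ and $\res\Xi=0$, we obtain
\[
\res(R\,\Xi\,R^{-1})=0.
\]
Since $\Delta R=R\otimes R$, Lemma~\ref{lma:step1} shows that $R(\Xi-\Xi_0)R^{-1}$ is primitive. Hence $\res(R\,\Xi_0R^{-1})=[\Xi_0,Z]$ is primitive. In other words, $\overline\Delta\Xi_0$ commutes with $Z\otimes1+1\otimes Z$.

Fix symbols $u_1,\dots,u_p,u'_1,\dots,u'_q$ different from $Z$. Identify the span of the tensors
\[
Z^{i_0}u_1Z^{i_1}\cdots u_pZ^{i_p}\otimes Z^{j_0}u'_1Z^{j_1}\cdots u'_qZ^{j_q}
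\]
with $\QQ[x_0,\dots,x_p,x'_0,\dots,x'_q]$ by recording the exponents. On this span, the commutator with $Z\otimes1+1\otimes Z$ is multiplication by $x_0-x_p+x'_0-x'_q$. It is injective unless $p=q=0$.
\end{proof}

\subsubsection{Step 3}

Define a homomorphism $\rho$ by $\rho(T_{1,(j-1)\one})=(-1)^{j-1}Z^j/j!$ for $j\geq1$, sending all other symbols to $0$. Then $\rho(R)=\exp(-Z\bt^{-\one})$, so $\rho$ commutes with $\Delta$. It also fixes $Z$. By Lemmas~\ref{lma:step1} and~\ref{lma:step2},
\[
\overline\Delta\Xi=\overline\Delta\Xi_0=\overline\Delta\rho(\Xi_0).
\]
By homogeneity, $\rho(\Xi_0)=0$ if $d$ is odd, and $\rho(\Xi_0)=\gamma Z^n$ with $\gamma\in\QQ$ if $d=2n$. Using (\ref{eqn:plus}), we find
\[
\Delta\Lambda=\big(\Delta\Xi\cdot(R^{-1}\otimes R^{-1})\big)_+=\big(\Lambda\otimes R^{-1}+R^{-1}\otimes\Lambda\big)_++\overline\Delta\rho(\Xi_0).
\]

This proves (\ref{eqn:gf}) for odd $d$. For $d=2n$, the coefficient of $Z^{n-1}\otimes Z$ gives
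\[
n\gamma=n\,\Cor^*(1|\zero,\dots,1|\zero)-n\,\Cor^*(1|\zero,\dots,1|\zero,1|\one)-\Cor^*\big(1|\zero,1|(n-1)\one\big).
\]
This is zero by (\ref{eqn:diag}). So (\ref{eqn:gf}) holds in all weights, which proves (\ref{eqn:main}) in $\Lie^\vee$. The period map gives the statement for the integrals. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}

Call a partition correlator \emph{standard} if it has the form
\begin{equation}\label{eqn:standard}
\Cor^*(w_{I_1}|\bm_1,\dots,w_{I_k}|\bm_k,w_{I_0}|\zero),
\end{equation}
where $0\in I_0$ and $I_1$ contains the least index outside $I_0$. We show that the listed relations reduce every partition correlator to standard ones, and that the standard ones are linearly independent. For independence it is enough to treat mixed Hodge structures, since the motivic correlators map to the Hodge ones.

\subsubsection{Reduction to standard correlators}

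By cyclic symmetry, put the block containing $0$ in the last place. The shift relations lower its exponent to $\zero$, one unit at a time.

Suppose that the block containing the least remaining index is in place $r+1>1$. Apply (\ref{eqn:main}) to the first $r$ segments and the next $k-r$ segments. In every shuffle other than the identity, this block moves to the left and the last exponent stays $\zero$. All the other terms have smaller depth. We conclude by induction on the depth and on $r$.

\subsubsection{Elements of depth one}

We may assume that $w_1,\dots,w_n$ are multiplicatively independent. A \emph{chain} is a set $S=\{w_{K_0},\dots,w_{K_k}\}$ with $K_0\subsetneq\dots\subsetneq K_k\subset\{1,\dots,n\}$. For $N^\bm=A^iB^j$, put $\ad^\bm=(\ad A)^i(\ad B)^j$.

Diagonal words define the zero derivation and are killed by every $D_H$. Inner derivations act trivially on $|U|$. So in (\ref{eqn:bracket}) we may use reduced forms and ignore diagonal words, and we do so from now on.

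\begin{lma}\label{lma:depthone}
Let $(w_1,\dots,w_n)$ lie outside a set of measure zero. For every nonempty $J\subset\{1,\dots,n\}$ and every $\bm$, there is a homogeneous $\xi_{J,\bm}\in\Lie$ such that, for every chain $S$,
\[
H_{\xi_{J,\bm}}=\sum_{z,\,zw_J\in S}|X_z\ad^\bm X_{zw_J}|\mod|\III^3|.
\]
\end{lma}

\begin{proof}
First let $\bm=\zero$. On $\GG_m$, the correlator $\Cor(z,z')$ is, up to sign, the class of $z-z'$ in $\CC^\times\otimes\QQ\subset\Lie^\vee$. For almost all $w$, the numbers $w_1,\dots,w_n$ and $1-w_I$, for nonempty $I\subset\{1,\dots,n\}$, are multiplicatively independent. Take $\xi_{J,\zero}$ to be nonzero on $1-w_J$ and zero on the others, and rescale it.

On an elliptic curve, let $\Gamma(v)$ be the period of $\Cor^*(v^{-1}|\zero,v|\zero)$. Use (\ref{eqn:green}) with $z=1$, $z'=v$ and any $o\neq1,v$. It shows that $\Gamma$ is real analytic for $v\neq1$. As $v\to1$, the first term is a Green function with a logarithmic singularity, and the other terms stay bounded. The divisors $w_I=1$ are distinct, so the analytic functions $\Gamma(w_I)$ are linearly independent. Outside a set of measure zero, their values are linearly independent over $\QQ$. So are the elements $\Cor^*(w_I^{-1}|\zero,w_I|\zero)$, and we take the $\xi_{J,\zero}$ to be dual to them.

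Next, let $\ell$ be $A$, or one of $A,B$ if $b=2$. For $\eta\in\Lie$ of weight $2/b$, we have $H_\eta=\sum_z|X_z\lambda(z)|$ modulo $|\III^2|$, with $\lambda(z)\in H_1(\GG)$. We claim that $\eta$ can be chosen so that
\[
\lambda(zw_J)-\lambda(z)=\ell\quad\text{for all }z.
\]
On $\GG_m$, this difference is $A$ times the value of $\eta$ on $\Cor(0,w_J)\neq0$. On an elliptic curve, it records the action of $\eta$ on $\gr^WH_1(\GG\setminus\{z,zw_J\})$, so it does not depend on $z$. This $H_1$ is an extension of $H_1(\GG)$ by $\QQ(1)$. By Abel's theorem it does not split, since $w_J$ is not torsion. So the possible differences form a nonzero Hodge substructure of $H_1(\GG,\QQ)$, which is simple. The claim follows.

The derivation $D_{H_\eta}$ sends $X_z$ to $[\lambda(z),X_z]$ modulo $\III^2$, and sends $A,B$ into $\III$. So modulo $|\III^3|$ it sends $|X_z\ad^\bm X_{zw_J}|$ to $|X_z\ad^{\bm+\be}X_{zw_J}|$, where $\be$ corresponds to $\ell$. By (\ref{eqn:bracket}), we may put $\xi_{J,\bm+\be}=[\eta,\xi_{J,\bm}]$.
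\end{proof}

\subsubsection{Conclusion}

To a standard correlator with blocks $J_1,\dots,J_k$ and exponents $\bm'_1,\dots,\bm'_k$, attach
\[
\xi=[\xi_{J_k,\bm'_k},[\dots,[\xi_{J_2,\bm'_2},\xi_{J_1,\bm'_1}]\dots]].
\]
By (\ref{eqn:bracket}), on every chain we have $H_\xi\in|\III^{k+1}|$. So $\xi$ kills the standard correlators of depth less than $k$. Modulo $|\III^{k+2}|$, the word $H_\xi$ is built from $H_{\xi_{J_1,\bm'_1}}$ in steps $i=2,\dots,k$. Step $i$ replaces one letter $X_z$ by $\pm[\ad^{\bm'_i}X_{z'},X_z]$ with $z'=zw_{J_i}^{\pm1}$.

Evaluate $\xi$ on a standard correlator (\ref{eqn:standard}) of depth $k$. Use the chain $z_0=1$, $z_i=w_{I_1\cup\dots\cup I_i}$. A word that contributes must contain each $X_{z_i}$ once. So every $w_{J_i}$ is a ratio of two points of the chain, and every $J_i$ is a union of some of $I_1,\dots,I_k$. The $k$ sets $J_i$ are disjoint and nonempty, so each is a single block.

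Both correlators are standard, so $J_1=I_1$, and we start from the points $z_0,z_1$. Each step adds a new point that is a neighbor in the chain of an earlier one. Hence step $i$ adds $z_i$, and $J_i=I_i$ for all $i$. The contributing term is $|X_{z_0}P_1|$, where
\[
P_k=\ad^{\bm'_k}X_{z_k},\qquad P_i=\ad^{\bm'_i}[P_{i+1},X_{z_i}].
\]
Only one monomial of $P_1$ has its points in the order $z_1,\dots,z_k$ and ends with $X_{z_k}$. It is $(-1)^{k-1}N^{\bm'_1}X_{z_1}\cdots N^{\bm'_k}X_{z_k}$.

So $\xi$ takes the value $\pm1$ on the standard correlator to which it is attached, and $0$ on every other standard correlator of depth at most $k$. A nontrivial relation among standard correlators would fail on the $\xi$ attached to one of its terms of maximal depth. \qed

\subsection{Proof of Corollary~\ref{cly:additive}}

Apply Theorem~\ref{thm:main} to the integrals on $\GG_m$, with all $\bn_i=\zero$ and $w_i=1+\tau a_i$ for $1\leq i\leq n$. Let $\tau\to0$. For $n\geq2$, the function $\Cor_\HHH(z_0,\dots,z_n)$ is invariant under affine maps, and it is continuous wherever the $z_i$ are not all equal \cite[\S1.2 and Theorem 11]{M1}.

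Apply $z\mapsto(z-1)/\tau$ to the arguments of the $\binom nr$ shuffle terms. Their sum then tends to the left side of the corollary. Every other term contains both $0$ and $1$, so it tends to its value at $\tau=0$. Compare the limit with (\ref{eqn:main}) at $\tau=0$. It shows that the left side of the corollary is $\binom nr$ times the period of (\ref{eqn:diag}), which is $\frac1n\Cor_\HHH(1,1,0,\dots,0)$. \qed

\begin{thebibliography}{CMRR}

\bibitem[CMRR]{CMRR} S.~Charlton, A.~Matveiakin, D.~Radchenko, D.~Rudenko, \emph{The Hopf algebra of formal multiple polylogarithms}, arXiv:2411.15071.

\bibitem[D]{D} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\QQ$, MSRI Publ. 16, Springer, 1989.

\bibitem[DG]{DG} P.~Deligne, A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

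\bibitem[DT]{DT} P.~Deligne, T.~Terasoma, \emph{Harmonic shuffle relation for associators}, preprint, 2005.

\bibitem[EF]{EF} B.~Enriquez, H.~Furusho, \emph{The Betti side of the double shuffle theory. I. The harmonic coproducts}, arXiv:1803.10151.

\bibitem[G]{G} A.~B.~Goncharov, \emph{Hodge correlators}, J. Reine Angew. Math. 748 (2019), 1--138; arXiv:0803.0297.

\bibitem[H]{H} R.~Hain, \emph{The geometry of the mixed Hodge structure on the fundamental group}, Proc. Sympos. Pure Math. 46, Part 2, AMS, 1987.

\bibitem[HMS]{HMS} A.~Huber, S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[IM]{IM} F.~Ivorra, S.~Morel, \emph{The four operations on perverse motives}, J. Eur. Math. Soc. 26 (2024).

\bibitem[J]{J} E.~Jacobsen, \emph{Malcev completions, Hodge theory, and motives}, arXiv:2205.13073.

\bibitem[M1]{M1} N.~Malkin, \emph{Shuffle relations for Hodge and motivic correlators}, arXiv:2003.06521.

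\bibitem[M2]{M2} N.~Malkin, \emph{Motivic fundamental groups of CM elliptic curves and geometry of Bianchi hyperbolic threefolds}, arXiv:2010.07238.

\bibitem[Ma]{Ma} N.~Markarian, \emph{Multiplicative convolution and double shuffle relations}, arXiv:2604.26357.

\bibitem[P]{P} J.~D.~Pincus, \emph{Commutators and systems of singular integral equations. I}, Acta Math. 121 (1968), 219--249.

\bibitem[R]{R} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES 95 (2002), 185--231.

\bibitem[S]{S} L.~Schneps, \emph{Elliptic double shuffle, Grothendieck--Teichm\"uller and mould theory}, arXiv:1506.09050.

\bibitem[TD]{TD} S.~Tur-Dorvault, \emph{The motivic fundamental groupoid at tangential basepoints}, arXiv:2510.18151.

\end{thebibliography}

\end{document}
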